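\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Est}{\mathcal{E}_{st}}
\newcommand{\Zd}{Z^{dlt}_f}

\title{A short proof that the dlt motivic zeta function is not well-defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicaise, Potemans and Veys proved that Xu's dlt motivic zeta function can take different values on two dlt modifications of the same hypersurface. We give a short proof based on the polynomial $z(z-xy)$. It compares a single coefficient of the two series and requires no stringy motive to be computed. Our two modifications differ by a flop. We also treat the blow-up of a stratum, and we realize both phenomena on one isolated surface singularity.
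\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant regular function on a smooth complex variety $X$, with zero locus $Z(f)$. The motivic zeta function of Denef and Loeser \cite{DL} is given by a sum over the strata of any log resolution of $(X,Z(f))$. Its poles are the subject of the monodromy conjecture. As many divisors on a log resolution produce no pole, one would like to have a formula on a smaller model. Xu \cite{Xu} wrote down such a formula on a dlt modification, weighting each stratum by its stringy motive, and asserted that all dlt modifications give the same result.

Nicaise, Potemans and Veys \cite{NPV} disproved this assertion. For $f=x^4+x^2y^2+y^6+z^3$, they showed that Xu's series can change under a flop and under the blow-up of a stratum. Their proof constructs toric models and an auxiliary log resolution, checks nefness by wall inequalities, and evaluates the differents and stringy motives of the affected strata. We know of no other proof. A well-defined substitute for Xu's series, which retains only the birational classes of the strata, was later found by Biesbrouck, Budur, Nicaise and Veys \cite{BBNV}.

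In this note we reprove the theorem of \cite{NPV} with simpler examples. For $f=z(z-xy)$, we extract the same two divisors from $\A^3$ in two different orders. Both models are crepant, so nefness is automatic. Modulo $\L^{-4s}$, their zeta functions involve only smooth strata, and these agree except for one affine line. This argument, given in Section \ref{flop}, already proves that the series is not well-defined. The blow-up counterexample in Section \ref{blowup} needs just one stringy motive, that of a curve with one orbifold point.

Both mechanisms were discovered in \cite{NPV}: a flop can remove a curve from an open stratum, and a blow-up can lose the contribution of a different. What we add is a choice of examples where they can be read off from a few charts. Weighted blow-ups have been used before to compute motivic zeta functions, for instance in \cite{LMVV}.

\section{Preliminaries and notation}

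\subsection{Singularities of pairs}
We work over $\C$, with the definitions of \cite[Section 2]{NPV}. A pair $(Y,\Delta)$ is \emph{snc} if $Y$ is smooth and $\Delta$ is reduced with strict normal crossings. Its log canonical centers are then the components of the intersections of components of $\Delta$. A log canonical pair is \emph{dlt} if each log canonical center meets the snc locus.

Let $f\in\C[x,y,z]$ be reduced. All our models will be normal varieties $Y$ with a projective birational morphism $g\colon Y\to\A^3$ that is an isomorphism outside $Z(f)$. We equip $Y$ with the reduced inverse image $\Delta=\sum_{i\in S}E_i$ of $Z(f)$. Such a model is a \emph{dlt modification} if $Y$ is $\Q$-factorial, $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $g$-nef. The \emph{numerical data} $(N_i,\nu_i)$ of $E_i$ are defined by $\operatorname{div}(f\circ g)=\sum N_iE_i$ and $K_{Y/\A^3}=\sum(\nu_i-1)E_i$. They equal $(1,1)$ if $E_i$ is not exceptional, and
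\begin{equation}\label{canonical}
K_Y+\Delta\sim\sum_{i\in S}(\nu_i-N_i)E_i .
\end{equation}

The following standard criterion covers all the singularities that we will meet.

\begin{lem}\label{dlt}
Assume that $(Y,\Delta)$ is snc outside finitely many points, each of which has a neighbourhood of the form $(V,B)/\mu_r$. Here $(V,B)$ is snc, and $\mu_r$ acts freely except at one fixed point, which lies on at most two components of $B$. Then $Y$ is $\Q$-factorial and $(Y,\Delta)$ is dlt.
\end{lem}
\begin{proof}
Finite quotients of smooth varieties are $\Q$-factorial \cite[Lemma 5.16]{KM}. The quotient map is \'etale in codimension one, so the log discrepancies of corresponding divisors over $(V,B)$ and $(Y,\Delta)$ agree up to a positive factor, the ramification index \cite[proof of Proposition 5.20]{KM}. Hence $(Y,\Delta)$ is log canonical. Since $\dim V=3$, the fixed point is not a log canonical center, and neither is its image.
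\end{proof}

\subsection{The dlt motivic zeta function}
Let $Y$ be a dlt modification. For $I\subseteq S$, let $\mathring E_I$ be the stratum of points that lie on $E_i$ exactly when $i\in I$. It carries a $\Q$-divisor $\mathring D_I$, the \emph{different}: for sufficiently divisible $m$, the Poincar\'e residue of a local generator of $\mathcal O_Y(m(K_Y+\Delta))$ is an $m$-canonical form on $\mathring E_I$ with divisor $-m\mathring D_I$. Writing $T=\L^{-s}$, Xu's series is
\[
\Zd(Y)=\L^{-3}\sum_{I\subseteq S}\Est(\mathring E_I,\mathring D_I)\prod_{i\in I}\frac{(\L-1)\L^{-\nu_i}T^{N_i}}{1-\L^{-\nu_i}T^{N_i}},
\]
where $\Est$ denotes the stringy motive \cite[Section 7]{Ve}. Note that the term indexed by $I$ is divisible by $\prod_{i\in I}T^{N_i}$.

We need $\Est$ in only two cases. In both, the pair is its own log resolution and the formula is just the definition.
\begin{enumerate}
\item[i.] If $\mathring E_I$ lies in the snc locus, then $\mathring D_I=0$ and $\Est(\mathring E_I,\mathring D_I)=[\mathring E_I]$.
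\item[ii.] If $p$ is a point on a smooth curve $C$, then
\[
\Est\bigl(C,(1-\tfrac1r)p\bigr)=[C]-1+\frac{\L-1}{\L^{1/r}-1}.
\]
\end{enumerate}
The coefficients of $\Zd(Y)$ lie in the completed Grothendieck ring of varieties with a root $\L^{1/e}$ adjoined. A non-zero integral Laurent polynomial in $\L^{1/e}$ is non-zero in this ring, as one sees by applying the virtual Poincar\'e polynomial.

\subsection{Weighted blow-ups}
For $r\geq2$, let $W_r\to\A^3$ be the blow-up of the origin with weights $(1,1,r)$. It has three charts, given by
\[
(x,y,z)=(t,tb,t^rc),\qquad (x,y,z)=(ta,t,t^rc),\qquad (x,y,z)=(ta,tb,t^r).
\]
The first two are affine spaces. The third is $\A^3/\mu_r$, where $\mu_r$ acts on $(a,b,t)$ with weights $(1,1,-1)$. Its origin $p$ is the only singular point of $W_r$. The exceptional divisor $E=\{t=0\}\cong\PP(1,1,r)$ has $\nu=r+2$, and $-E$ is relatively ample.

\section{Counterexamples}

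We say that two dlt modifications are \emph{connected via a flop} if they are small, $(K+\Delta)$-trivial modifications of a common variety, and the contracted loci contain no log canonical center. They are \emph{connected via a blow-up} if one maps to the other by a morphism that restricts, over the snc locus, to the blow-up of a closed stratum.

\begin{thm}\label{main}
The dlt motivic zeta function depends on the dlt modification. More precisely, $(\A^3,Z(f))$ has two dlt modifications with different zeta functions that are connected
\begin{enumerate}
\item via a flop, if $f=z(z-xy)$;
\item via a blow-up, if $f=xz^2+x^7+y^7$.
\end{enumerate}
Pairs of both kinds exist for $f=xz^2+x^4z+y^4z+x^8$, which defines a surface with an isolated singularity.
\end{thm}

\subsection{Example 1: a flop}\label{flop}
Let $f=z(z-xy)$, and let $\ell$ be the line $x=z=0$.

We first blow up $\ell$, obtaining a divisor $E_1$. In the charts $z=xw$ and $x=zv$ we have
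\[
f=x^2w(w-y),\qquad f=z^2(1-vy).
\]
So the boundary is snc, with one triple point $q=\{x=y=w=0\}$. The fiber $\Gamma\cong\PP^1$ over the origin meets the birational transform of $Z(f)$ only at $q$. Blowing up $q$ gives a model $X_A$ with a second exceptional divisor $E_2$.

Now we reverse the order. We start with $W_2$ and call its exceptional divisor $E_2$. In the three charts,
\[
f=t^4c(c-b),\qquad f=t^4c(c-a),\qquad f=t^4(1-ab).
\]
Each of these divisors has snc support, and $E_2$ is the only boundary component through $p$. The birational transform of $\ell$ is the double curve $a=c=0$ in the second chart. Blowing it up gives a model $X_B$ with a second exceptional divisor $E_1$.

\begin{prop}\label{propflop}
The models $X_A$ and $X_B$ are dlt modifications, and
\[
\Zd(X_A)-\Zd(X_B)\equiv\L^{-4}(\L-1)T^2\pmod{T^4}.
\]
\end{prop}
\begin{proof}
Both models are $\Q$-factorial and dlt by Lemma \ref{dlt}. On both, $E_1$ and $E_2$ have numerical data $(2,2)$ and $(4,4)$, so $K+\Delta\sim0$ by \eqref{canonical}.

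Modulo $T^4$ we may discard all strata contained in $E_2$. Now $X_B\setminus E_2$ is the blow-up of $\A^3\setminus\{0\}$ along $\ell\setminus\{0\}$, while $X_A\setminus E_2$ consists of this same variety together with $\Gamma\setminus\{q\}\cong\A^1$. The extra line belongs to the stratum $\mathring E_1$, which lies in the snc locus. Thus the difference is $\L^{-3}\cdot\L\cdot(\L-1)\L^{-2}T^2$ modulo $T^4$.
\end{proof}

This proves the first assertion of Theorem \ref{main}. For (1), it remains to identify the map $X_A\dashrightarrow X_B$. Both models are toric. Their fans arise from the octant $\langle e_x,e_y,e_z\rangle$ by star subdivision at $u_1=(1,0,1)$ and $u_2=(1,1,2)$, in the two possible orders. They differ only in the cone $\sigma=\langle e_x,e_y,u_2,u_1\rangle$, which is cut along $\langle e_y,u_1\rangle$ for $X_A$ and along $\langle e_x,u_2\rangle$ for $X_B$. Erasing either diagonal contracts one curve to the fixed point of the affine toric variety of $\sigma$.

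The monomial $xy/z$ is regular and vanishes at that point. Since $f=z^2(1-xy/z)$, the contracted curves meet no boundary components other than $E_1$ and $E_2$. Neither curve is $E_1\cap E_2$, so neither contains a log canonical center. Hence $X_A$ and $X_B$ are connected via a flop. If one forgets the boundary, the map $X_B\dashrightarrow X_A$ is the classical flip of Francia \cite{Fr}.

\subsection{Example 2: a blow-up}\label{blowup}
Let $f=xz^2+x^7+y^7$ and $X_1=W_3$. In the three charts,
\[
f=t^7(c^2+1+b^7),\qquad f=t^7(ac^2+a^7+1),\qquad f=t^7(a+a^7+b^7).
\]
The factors in parentheses define smooth plane curves, because $Z(f)$ is smooth outside the origin and the chart maps are \'etale where $t\neq0$. So these three divisors have snc support. The boundary is $E+F$, where $F$ is the birational transform of $Z(f)$, and $C=E\cap F$ is a smooth curve through $p$. Put $h=a+a^7+b^7$. Then $(b,h,t)$ are local coordinates at the origin of the cover $\A^3$ of the third chart, with $\mu_3$-weights $(1,1,-1)$.

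Define $\gamma\colon X_2\to X_1$ as follows. Outside $p$, it is the blow-up of $C$. Over the third chart, it is the quotient by $\mu_3$ of the blow-up of $\A^3$ along $h=t=0$. Equivalently, $\gamma$ is the normalized blow-up of the ideal $\mathcal O(-3E)+\mathcal O(-3F)$. We denote its exceptional divisor by $G$.

\begin{prop}\label{propblowup}
The models $X_1$ and $X_2$ are dlt modifications, and
\[
\Zd(X_1)-\Zd(X_2)\equiv\L^{-9}(\L-1)^2(\L^{1/3}+\L^{2/3})T^8\pmod{T^9}.
\]
\end{prop}
\begin{proof}
In the blow-up of $h=t=0$, the fiber over the origin is a projective line whose coordinate $h/t$ has weight $2$. So $\mu_3$ acts freely except at the points $0$ and $\infty$ of this line. These map to $G\cap F$ and $G\cap E$, and each lies on exactly two boundary components. Hence Lemma \ref{dlt} applies to $X_2$, as it does to $X_1$. The numerical data of $E$ and $G$ are $(7,5)$ and $(8,6)$. By \eqref{canonical}, the divisor $K+\Delta$ is equivalent to $-2E$ on $X_1$ and to $-2E-2G=\gamma^*(-2E)$ on $X_2$. Both are nef over $\A^3$.

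The two models agree outside $C$ and $G$, and the strata $G\cap E$ and $G\cap F$ contribute multiples of $T^9$. The remaining stratum $\mathring G=G\setminus(E\cup F)$ lies in the snc locus. If $D$ denotes the different on $C$, we find
\[
\Zd(X_1)-\Zd(X_2)\equiv\L^{-9}(\L-1)\bigl((\L-1)\Est(C,D)-[\mathring G]\bigr)T^8\pmod{T^9}.
\]
Over $C\setminus\{p\}$, the surface $\mathring G$ is a Zariski locally trivial $\Gm$-bundle, and its reduced fiber over $p$ is $\Gm/\mu_3\cong\Gm$. Thus $[\mathring G]=(\L-1)[C]$.

The divisor $D$ is supported at $p$. There, for $m$ divisible by $6$, the sheaf $\mathcal O(m(K+\Delta))$ is generated by $(\frac{dt}{t}\wedge\frac{dh}{h}\wedge db)^{\otimes m}$. In terms of the local parameter $\beta=b^3$ on $C$, the residue of this form is $(db)^{\otimes m}=3^{-m}\beta^{-2m/3}(d\beta)^{\otimes m}$. Therefore $D=\frac23p$ and $\Est(C,D)=[C]+\L^{1/3}+\L^{2/3}$, which gives the formula.
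\end{proof}

This proves part (2) of Theorem \ref{main}.

\subsection{Example 3: both constructions on one isolated singularity}
The two constructions are local, so they can be combined. Let $f=xz^2+x^4z+y^4z+x^8$. At a singular point of $Z(f)$ we have $y^3z=0$. If $z=0$, then $f=\partial_zf=0$ forces $x=y=0$. If $z\neq0$, then $y=0$, and $\partial_xf=\partial_zf=0$ gives $z=-x^3/2$ and $x=7/32$, so that $f=x^7(x-\frac14)\neq0$. Hence the origin is the only singular point.

In the first and third charts of $W_3$ we have
\[
f=t^7\bigl(t+c(c+1+b^4)\bigr),\qquad f=t^7(a+a^4+b^4+ta^8).
\]
The birational transform $F$ of $Z(f)$ cuts out on $E=\PP(1,1,3)$ the two smooth curves $\ell=\{z=0\}$ and $C=\{xz+x^4+y^4=0\}$. They meet in the four points $t=c=1+b^4=0$. Away from these points, $(W_3,E+F)$ has the same form as in Example 2, now with $h=a+a^4+b^4+ta^8$, which again has weight $1$. At each of the four points, the functions
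\[
x'=c,\qquad y'=-(c+1+b^4),\qquad z'=t
\]
are \'etale coordinates in which $E+F$ is given by $z'(z'-x'y')=0$ and $\ell$ by $x'=z'=0$. This is the configuration of Example 1.

Accordingly, let $X_A\to W_3$ be the blow-up of $\ell$ followed by that of the four triple points. Let $X_B\to W_3$ be the $(1,1,2)$-blow-up of the four points followed by the blow-up of the transform of $\ell$. Lemma \ref{dlt} applies to both models. By Example 1, they are crepant over $(W_3,E+F)$ and connected via a flop in four disjoint curves. So on both, $K+\Delta$ is equivalent to the pullback of $-2E$, and both are dlt modifications. The numerical data are $(8,6)$ for the divisor over $\ell$ and $(16,12)$ for those over the four points. The proof of Proposition \ref{propflop} now yields four extra affine lines, so that
\[
\Zd(X_A)-\Zd(X_B)\equiv4\L^{-8}(\L-1)T^8\pmod{T^{16}}.
\]

Finally, $X_A\to W_3$ is an isomorphism near $p$, and on $X_A$ the intersection $E\cap F$ is the transform of $C$. Blow up this curve as in Example 2. The triple points on it, and the strata above them, contribute multiples of $T^9$. So the proof of Proposition \ref{propblowup} applies, with $C$ replaced by the complement of these points. It shows that the result is a dlt modification, and that the zeta function changes by the same non-zero multiple of $T^8$ modulo $T^9$. This completes the proof of Theorem \ref{main}.\qed

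\section{Further comments}

Theorem \ref{main} refutes the same statements as the examples of \cite{NPV}. These are Theorem 1.2 of \cite{Xu} and the special cases of Propositions 3.1 (flops) and 3.2 (blow-ups) of \cite{Xu} that are recorded in \cite[Section 4]{NPV}. We refer there for an analysis of Xu's arguments.

In Example 1, the last blow-up in the construction of each model serves only to produce a flop. Its center is a closed stratum inside the snc locus, so it leaves the zeta function unchanged, by the usual computation for the Denef--Loeser formula. Thus the blow-up of $\ell$ and the weighted blow-up $W_2$ already give different zeta functions for $z(z-xy)$. This example also shows that the failure occurs when $(\A^3,Z(f))$ is log canonical, which the pair in \cite{NPV} is not.

Taking products with an affine space gives counterexamples in every dimension at least three. In dimension two, independence of the dlt modification is announced in \cite[Section 5]{NPV}.

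\begin{thebibliography}{LMVV}

\bibitem[BBNV]{BBNV}
T.~Biesbrouck, N.~Budur, J.~Nicaise and W.~Veys, \emph{Birational zeta functions}, arXiv:2509.03352.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[Fr]{Fr}
P.~Francia, \emph{Some remarks on minimal models I}, Compositio Math. \textbf{40} (1980), 301--313.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[LMVV]{LMVV}
E.~Le\'on-Cardenal, J.~Mart\'in-Morales, W.~Veys and J.~Viu-Sos, \emph{Motivic zeta functions on $\Q$-Gorenstein varieties}, arXiv:1911.03354.

\bibitem[NPV]{NPV}
J.~Nicaise, N.~Potemans and W.~Veys, \emph{The dlt motivic zeta function is not well-defined}, arXiv:2112.00609.

\bibitem[Ve]{Ve}
W.~Veys, \emph{Arc spaces, motivic integration and stringy invariants}, arXiv:math/0401374.

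\bibitem[Xu]{Xu}
C.~Xu, \emph{Motivic zeta function via dlt modification}, Michigan Math. J. \textbf{65} (2016), 89--103; arXiv:1408.4708.

\end{thebibliography}

\end{document}
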